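\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Smoothing for the magnetic Dirac flow]
{Local smoothing for the magnetic Dirac equation from the classical Morawetz multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothing theorem of Boussaid, D'Ancona and Fanelli for the magnetic Dirac equation in three dimensions, with one necessary correction. The only multiplier is $|x-y|$, and all the estimates follow by taking the supremum of its virial identity over $y$. We obtain the estimate for finite energy data for every mass, and the estimate for $L^2$ data for zero mass, under weaker assumptions. For nonzero mass $m$ the latter estimate is false as originally stated, even with no field. We prove it with the weight $R$ replaced by $R(1+|m|R)$, which is optimal.
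\end{abstract}

\subjclass[2020]{35Q41, 35L05, 35B45}
\keywords{Dirac equation, smoothing estimates, Morawetz multiplier, magnetic field}

\maketitle

\section{Introduction}

The Dirac equation governs a relativistic particle of spin $1/2$; see \cite{T} for background. Local smoothing estimates bound the time that such a particle spends in a ball. This note concerns these estimates in the presence of a static magnetic field.

We begin with the notation. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and put
\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\Sigma_k=\begin{pmatrix}\sigma_k&0\\0&\sigma_k\end{pmatrix}.
\]
For a mass $m\in\R$ and a potential $A\in L^2_{\rm loc}(\R^3;\R^3)$, set
\[
\nabla_A=\nabla-iA,\qquad \DD_A=-i\alpha\cdot\nabla_A,\qquad
\HH=\DD_A+m\beta,\qquad B=\curl A.
\]
Derivatives are distributional, and $B$ is always a locally integrable function. We write $|\cdot|$ for the Euclidean norm, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3)$. Our standing hypothesis is the first half of assumption (A) in \cite{BDF}.

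\begin{quote}
\textsc{Assumption (A)}: $\HH$ is essentially selfadjoint on $C_c^\infty(\R^3;\C^4)$.
\end{quote}

\noindent
Since $\beta$ is bounded, (A) does not depend on $m$. Since $\beta$ anticommutes with $\DD_A$,
\begin{equation}\label{eq:energy}
\|\HH f\|^2=\|\DD_Af\|^2+m^2\|f\|^2 .
\end{equation}
Hence the flow $u=e^{it\HH}f$ conserves $\|\DD_Au\|$ as well as $\|u\|$ and $\|\HH u\|$. For smooth $A$ it is classical that (A) holds, and that for $f\in C_c^\infty$ the solution is smooth in $(t,x)$, with $u(t)$ supported within distance $|t|$ of the support of $f$; see \cite{Ch}.

The multiplier method goes back to Morawetz \cite{M}. It was used for scale invariant local estimates in \cite{PV}, and for magnetic Schr\"odinger and wave equations in \cite{FV}. Boussaid, D'Ancona and Fanelli \cite{BDF} applied it to the squared Dirac equation. They use a two-parameter family of piecewise defined radial multipliers, and optimize a quadratic form in two space-time norms. Cacciafesta \cite{C} followed the same scheme in higher dimensions. Recently Cossetti, Fanelli and Pizzichillo \cite{CFP} found a virial argument which squares only the free operator; their smallness conditions bear on the potential rather than on the field. For resolvent methods see \cite{DF,DO}, and for multipliers in the eigenvalue problem see \cite{CFK}.

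The proof below uses only Morawetz's original multiplier, with an arbitrary centre $y$. Let $Q$ be the supremum over $y$ of the positive terms in the time-integrated identity. Averaging over $y$ on a sphere shows that $Q$ controls the whole gradient inside that sphere. Consequently $Q$ also controls the magnetic terms, and one linear inequality for $Q$ finishes the argument. No multiplier has to be constructed, no parameter has to be optimized, and the identity contains no derivative of $B$.

Integrating the Morawetz identity over its centre is the idea behind the interaction estimate of \cite{CKSTT}. Its magnetic version \cite{CCL} takes the smoothing estimates of \cite{FV} as an input, whereas here they are the output. For the use of the norm $L^\infty_xL^2_t$ with translation invariant classes of potentials, see \cite{BG}.

The remainder of the Introduction states the results. Section \ref{sec:virial} proves the identity, Section \ref{sec:smoothing} the smoothing estimates, and Section \ref{sec:lower} the lower bound that forces a correction to \cite{BDF} when $m\ne0$. The Appendix contains an elementary Hardy inequality. No result of \cite{BDF} is used, and references to that paper follow its arXiv version of 2009.

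\subsection{The virial identity}

For a centre $y\in\R^3$ write
\[
\rho=|x-y|,\qquad \omega=\frac{x-y}{\rho},\qquad
M_y=\omega\cdot\nabla_A+\frac1\rho,\qquad
\nabla_A^{\tau,y}=\nabla_A-\omega\,(\omega\cdot\nabla_A),
\]
and abbreviate $\nabla_A^{\tau,0}$ to $\nabla_A^\tau$. The following is the identity of \cite{FV,BDF} for the weight $|x-y|$, with the spin term left undifferentiated.

\begin{proposition}[Virial identity]\label{prop:virial}
Let $A$ be smooth, $f\in C_c^\infty$ and $u=e^{it\HH}f$. For every $y\in\R^3$,
\begin{equation}\label{eq:virial}
\begin{split}
\int_{\R^3}\frac{|\nabla_A^{\tau,y}u|^2}{\rho}\,dx&+2\pi|u(t,y)|^2
=-\frac{d}{dt}\Re(u_t,M_yu)\\
&+\Re\big(\nabla_A^{\tau,y}u,\,i(\omega\wedge B)u\big)
+\Re\big((\Sigma\cdot B)u,\,M_yu\big).
\end{split}
\end{equation}
\end{proposition}

\subsection{Local smoothing}

Let $B_\tau=\frac{x}{|x|}\wedge B$ and $\partial_r=\frac x{|x|}\cdot\nabla$. The field is measured in \cite{BDF} by
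\[
C_1=\Big(\int_0^\infty r^3\sup_{|x|=r}|B_\tau|^2\,dr\Big)^{1/2},\qquad
C_2=\int_0^\infty r^2\sup_{|x|=r}|\partial_rB|\,dr .
\]
We work with a weaker condition which has no preferred origin. Denote by $\Omega_{z,s}$ the open ball with centre $z$ and radius $s$. The condition is that, for some positive Borel measure $\mu$ on $\R^3\times(0,\infty)$,
\begin{equation}\label{eq:field}
|B(x)|\le\int s^{-2}\,\mathbf 1_{\Omega_{z,s}}(x)\,d\mu(z,s)\quad\text{a.e.},
\qquad \kappa:=\int d\mu<\sqrt2-1 .
\end{equation}

\begin{theorem}\label{thm:main}
If $C_1<\infty$ and $C_2<\sqrt2-1$, then \eqref{eq:field} holds with $\kappa=C_2$.

Assume (A) and \eqref{eq:field}, and let $u=e^{it\HH}f$. For every $f\in L^2$,
\begin{equation}\label{eq:L2}
\sup_{R>0}\frac1{R(1+|m|R)}\int_\R\int_{|x|\le R}|u|^2\,dx\,dt\lesssim\|f\|^2 .
\end{equation}
For every $f\in D(\HH)$,
\begin{equation}\label{eq:H1}
\begin{split}
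&\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}|\nabla_Au|^2\,dx\,dt
+\|u\|^2_{L^\infty_xL^2_t}
+\int_\R\int_{\R^3}\frac{|\nabla_A^\tau u|^2}{|x|}\,dx\,dt\\
&\qquad+\sup_{R>0}\frac1{R^2}\int_\R\int_{|x|=R}|u|^2\,d\sigma\,dt
\lesssim\|\HH f\|\,\|\DD_Af\|\le\|\HH f\|^2 .
\end{split}
\end{equation}
The implicit constants depend only on $\kappa$.
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{BDF} assumes
\[
C_1^2+3C_2+C_1\sqrt{C_1^2+6C_2}\le1 .
\]
This gives $C_1\le1$ and $C_2\le\frac13<\sqrt2-1$, so Theorem \ref{thm:main} applies. It yields the second estimate of that theorem for every $m$, without requiring strict inequality, and the first estimate for $m=0$. The hypotheses of \cite{BDF} on a splitting $B=B_1+B_2$ and on the $H^{3/2}$ regularity of the flow are not needed. The one remaining assertion, the first estimate for $m\neq0$, is false; see Section \ref{sec:massive}.
\end{remark}

\begin{example}
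Suppose $|B(x)|\le b(|x|)$, where $b$ is nonincreasing and $2\int_0^\infty rb(r)\,dr<\sqrt2-1$. Then \eqref{eq:field} holds with $\mu=\delta_0\otimes s^2(-db(s))$. Sums of translates of such fields are also allowed, provided the total mass is less than $\sqrt2-1$.
\end{example}

The time derivative in \eqref{eq:virial} is handled by the next inequality, which is proved in the Appendix.

\begin{proposition}\label{prop:hardy}
Let $A$ be smooth and assume \eqref{eq:field}. For all $f\in C_c^\infty$ and $y\in\R^3$,
\begin{equation}\label{eq:hardy}
\|M_yf\|\le\|\nabla_Af\|\le\tfrac32\|\DD_Af\| .
\end{equation}
\end{proposition}

\subsection{The massive case}\label{sec:massive}

In \cite{BDF}, estimate \eqref{eq:L2} is stated for all $m$ without the factor $1+|m|R$. That factor cannot be removed even for $A=0$, which satisfies all the hypotheses made there.

\begin{theorem}\label{thm:lower}
Let $A=0$. There is $c>0$ such that, for all $m\in\R$ and $R>0$, some nonzero $f\in C_c^\infty$ satisfies
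\[
\int_\R\int_{|x|\le R}|e^{it\HH}f|^2\,dx\,dt\ge c\,R(1+|m|R)\|f\|^2 .
\]
\end{theorem}

In physical terms, a particle of momentum $1/R\ll|m|$ needs a time of order $|m|R^2$ to cross the ball.

\begin{remark}
The step that fails is in \cite[Section 3.2]{BDF}, and it recurs in \cite{C}. There the real part of $-im(\beta u,2\nabla\phi\cdot\nabla_Au+u\Delta\phi)$ is taken to be zero. But $\beta(2\nabla\phi\cdot\nabla_A+\Delta\phi)$ is skew-symmetric, so it is the imaginary part that vanishes. The massive Strichartz estimates of \cite{BDF} are derived from the uncorrected bound; we make no claim about them.
\end{remark}

\section{Proof of the virial identity}\label{sec:virial}

\begin{proof}[Proof of Proposition \ref{prop:virial}]
Write $\partial_j^A=\partial_j-iA^j$ and $\Delta_A=\sum_j(\partial_j^A)^2$. The relations
\[
\alpha_j\alpha_k=\delta_{jk}+i\sum_l\epsilon_{jkl}\Sigma_l,\qquad
[\partial_j^A,\partial_k^A]=-i\sum_l\epsilon_{jkl}B^l
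\]
give
\begin{equation}\label{eq:square}
\HH^2-m^2=\DD_A^2=-\Delta_A-\Sigma\cdot B .
\end{equation}
The Hermitian matrix $\Sigma\cdot B$ has square $|B|^2$, and hence norm $|B|$.

Both $\omega$ and $\rho^{-1}$ lie in $W^{1,1}_{\rm loc}(\R^3)$, and $u(t)\in C_c^\infty$. This justifies the integrations by parts below. Since $\operatorname{div}\omega=2/\rho$, we have $\Re(v,M_yv)=0$ for all $v\in C_c^\infty$. Pairing the equation $-\Delta_Au=-u_{tt}-m^2u+(\Sigma\cdot B)u$ with $M_yu$ therefore gives
\[
\Re(-\Delta_Au,M_yu)=-\frac d{dt}\Re(u_t,M_yu)+\Re\big((\Sigma\cdot B)u,M_yu\big).
\]
To compute the left side, note that
\[
\partial_j^AM_yu=M_y\partial_j^Au+\rho^{-1}(\nabla_A^{\tau,y}u)_j
+(\partial_j\rho^{-1})u-i(\omega\wedge B)_ju .
\]
Pair this with $\partial_j^Au$, take real parts and sum over $j$. The first term on the right drops out. As $\omega\wedge B$ is orthogonal to $\omega$, we get
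\[
\Re(-\Delta_Au,M_yu)=\int\frac{|\nabla_A^{\tau,y}u|^2}\rho
+\frac12\int\nabla\rho^{-1}\cdot\nabla|u|^2
-\Re\big(\nabla_A^{\tau,y}u,i(\omega\wedge B)u\big).
\]
The middle term equals $2\pi|u(t,y)|^2$, because $-\Delta\rho^{-1}=4\pi\delta_y$.
\end{proof}

\section{The smoothing estimates}\label{sec:smoothing}

Until Section \ref{sec:rough} we assume \eqref{eq:field} and take $A$ smooth, $f\in C_c^\infty$ and $u=e^{it\HH}f$. Fix $T>0$, and write $\iint_E$ for the integral over $(-T,T)\times E$. The quantity to be estimated is
\[
Q=\sup_{y\in\R^3}\left(\iint_{\R^3}\frac{|\nabla_A^{\tau,y}u|^2}{|x-y|}
+2\pi\int_{-T}^T|u(t,y)|^2\,dt\right).
\]
It is finite, since $u$ is smooth and compactly supported on $[-T,T]\times\R^3$.

\subsection{Averaging the multiplier}

We claim that for every ball $\Omega_{z,s}$,
\begin{equation}\label{eq:balls}
\iint_{\Omega_{z,s}}|u|^2\le\frac23s^3Q,\qquad
\iint_{\Omega_{z,s}}\frac{|u|^2}{\rho}\le s^2Q,\qquad
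\iint_{\Omega_{z,s}}|\nabla_Au|^2\le\frac32sQ .
\end{equation}
The first two bounds follow by integrating $\int_{-T}^T|u(t,x)|^2dt\le Q/2\pi$ in $x$. For the second, note that $\int_{\Omega_{z,s}}\rho^{-1}dx$ is largest when $y=z$, where it equals $2\pi s^2$.

For the third, let $r=|x-z|<s$. The mean of $|x-y|$ over the sphere $|y-z|=s$ is
\[
\frac12\int_{-1}^1\sqrt{r^2+s^2-2rs\xi}\;d\xi=s+\frac{r^2}{3s}.
\]
So inside the ball, the mean of the Hessian $D_x^2|x-y|=\rho^{-1}(I-\omega\otimes\omega)$ is $\frac2{3s}I$. In other words, the mean of $\rho^{-1}|\nabla_A^{\tau,y}u|^2$ is $\frac2{3s}|\nabla_Au|^2$. Integrating over $(-T,T)\times\Omega_{z,s}$ proves the claim.

\begin{remark}
The multiplier $\phi_R$ of \cite{BDF}, taken there from \cite{FV}, is itself such an average. Up to an additive constant, it is a multiple of $|x|$ plus half the mean of $|x-y|$ over $|y|=R$.
\end{remark}

\subsection{Estimate of the right side of \eqref{eq:virial}}

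We have $|\nabla_A^{\tau,y}u|+|\omega\cdot\nabla_Au|\le\sqrt2\,|\nabla_Au|$. Hence the time integral of the two magnetic terms in \eqref{eq:virial} is at most
\[
\iint_{\R^3}|B|\,G,\qquad\text{where } G=\sqrt2\,|u|\,|\nabla_Au|+\frac{|u|^2}\rho .
\]
By \eqref{eq:balls} and Cauchy--Schwarz, $s^{-2}\iint_{\Omega_{z,s}}G\le(\sqrt2+1)Q$ for every ball. Integrating against $\mu$ and using \eqref{eq:field}, we obtain
\[
\iint_{\R^3}|B|\,G\le(\sqrt2+1)\kappa\,Q .
\]
By \eqref{eq:hardy} and the conservation laws, $|(u_t,M_yu)|\le\frac32\|\HH f\|\,\|\DD_Af\|$ at all times. We now integrate \eqref{eq:virial} over $(-T,T)$ and take the supremum over $y$:
\[
Q\le3\|\HH f\|\,\|\DD_Af\|+(\sqrt2+1)\kappa\,Q .
\]
Since $(\sqrt2+1)\kappa<1$, it follows that
\begin{equation}\label{eq:Q}
Q\le\frac{3}{1-(\sqrt2+1)\kappa}\,\|\HH f\|\,\|\DD_Af\| .
\end{equation}
Restricted to $|t|<T$, the four terms on the left of \eqref{eq:H1} are at most $\frac32Q$, $Q/2\pi$, $Q$ and $2Q$ respectively. Letting $T\to\infty$ proves \eqref{eq:H1} in the smooth setting.

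\subsection{Data in $L^2$}

Fix $R>0$ and let $g=(\DD_A+i/R)f$ with $f\in C_c^\infty$. Such $g$ are dense in $L^2$, by essential selfadjointness. From $\|g\|^2=\|\DD_Af\|^2+R^{-2}\|f\|^2$ and \eqref{eq:energy} we get
\[
\|\DD_Af\|\le\|g\|,\qquad \|(\DD_A\pm m\beta)f\|\le(1+|m|R)\|g\| .
\]
As in \cite{BDF}, we also use the flow with the opposite mass. Put $u_\pm=e^{it(\DD_A\pm m\beta)}f$. Since $\HH\DD_A=\DD_A(\DD_A-m\beta)$, the function $\DD_Au_-$ solves the same equation as $u_+$. Thus
\[
e^{it\HH}g=\DD_Au_-+\frac iR\,u_+ .
\]
Applying \eqref{eq:balls} and \eqref{eq:Q} to $u_-$ and $u_+$, we find
\[
\iint_{\Omega_{0,R}}|e^{it\HH}g|^2
\lesssim\iint_{\Omega_{0,R}}\Big(|\nabla_Au_-|^2+\frac{|u_+|^2}{R^2}\Big)
\lesssim R(1+|m|R)\|g\|^2 .
\]
By density this holds for all $g\in L^2$. Letting $T\to\infty$ proves \eqref{eq:L2} for smooth $A$.

\subsection{Rough potentials and data}\label{sec:rough}

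Now assume only (A) and \eqref{eq:field}. Let $A_n=\eta_n*A$, where $\eta_n\ge0$ are standard mollifiers, and let $\HH_n$ be the corresponding operators. The field $\eta_n*B$ is an average of translates of $B$, so it satisfies \eqref{eq:field} with the same $\kappa$.

Since $A_n\to A$ in $L^2_{\rm loc}$, we have $\HH_nv\to\HH v$ for every $v\in C_c^\infty$. When selfadjoint operators converge on a common core, their unitary groups converge strongly \cite[Theorems VIII.25(a) and VIII.21]{RS}. Hence \eqref{eq:L2} passes to the limit by Fatou's lemma.

Given $f\in D(\HH)$, choose $f_n\in C_c^\infty$ converging to $f$ in the graph norm. After passing to a subsequence of $(A_n)$, we may assume $\|(A_n-A)f_n\|\to0$. Then $\DD_{A_n}f_n\to\DD_Af$ and $\HH_nf_n\to\HH f$. The solutions $u_n=e^{it\HH_n}f_n$ converge to $u$ in $L^2((-T,T)\times\R^3)$. By \eqref{eq:hardy}, the gradients $\nabla_{A_n}u_n$ are bounded in this space. They converge to $\nabla_Au$ as distributions, and therefore weakly.

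The bounds on the two gradient terms in \eqref{eq:H1} now follow, for $|t|<T$, by weak lower semicontinuity. Along a subsequence, $u_n(\cdot,x)\to u(\cdot,x)$ in $L^2(-T,T)$ for almost every $x$, which gives the $L^\infty_xL^2_t$ bound. Finally,
\[
\frac1{R^2}\int_{-T}^T\int_{|x|=R}|u|^2\,d\sigma\,dt\le4\pi\|u\|_{L^\infty_xL^2_t}^2
\]
for almost every $R$. The diamagnetic inequality $|\nabla|v||\le|\nabla_Av|$ \cite[Theorem 7.21]{LL}, applied to each component, shows that $|u|\in L^2(-T,T;H^1)$. So the left side, understood as a trace, is continuous in $R$, and the bound holds for every $R$. Letting $T\to\infty$ proves \eqref{eq:H1}.

\subsection{The condition on the field}

It remains to prove the first assertion of Theorem \ref{thm:main}. Put $h(r)=\sup_{|x|=r}|\partial_rB|$. Since $C_2<\infty$, the field has a limit $B_\infty(\theta)$ along the ray of almost every direction $\theta\in S^2$, and
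\begin{equation}\label{eq:ray}
|B(r\theta)-B_\infty(\theta)|\le\int_r^\infty h(s)\,ds\le\frac{C_2}{r^2}
\qquad\text{a.e.}
\end{equation}
Since $C_1<\infty$, the tangential part of $B_\infty$ vanishes, so $B_\infty(\theta)=\gamma(\theta)\theta$ with $\gamma$ scalar. By \eqref{eq:ray}, the divergence free fields $B(\lambda x)$ converge to $\gamma(\theta)\theta$ as $\lambda\to\infty$, locally uniformly in $x=r\theta\neq0$. The limit has divergence $2\gamma(\theta)/r$, and hence $\gamma=0$. Now \eqref{eq:ray} reads
\[
|B(x)|\le\int_0^\infty\mathbf 1_{\Omega_{0,s}}(x)\,h(s)\,ds .
\]
This is \eqref{eq:field} for $\mu=\delta_0\otimes s^2h(s)\,ds$, whose mass is $C_2$. Theorem \ref{thm:main} is proved. \qed

\section{Proof of the lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
A solution with data supported in $\Omega_{0,R/2}$ stays in $\Omega_{0,R}$ for $|t|\le R/2$. The integral is then at least $R\|f\|^2$, which settles the case $|m|R\le1$.

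Let $|m|R>1$. Fix $\chi\in C_c^\infty(\Omega_{0,1};\C^4)$ with $\beta\chi=\chi$ and $\|\chi\|=1$, and put $a=\|\Delta\chi\|$. Set
\[
\chi_R(x)=R^{-3/2}\chi(x/R),\qquad f=(\HH+m)\chi_R=2m\chi_R+\DD_0\chi_R .
\]
The two summands lie in different eigenspaces of $\beta$, so $\|f\|\ge2|m|$. By \eqref{eq:square} we have $(\HH-m)f=-\Delta\chi_R$. Hence, for $|t|\le|m|R^2/a$,
\[
\|e^{it\HH}f-e^{itm}f\|\le|t|\,\|(\HH-m)f\|=\frac{a|t|}{R^2}\le\frac12\|f\| .
\]
Since $f$ is supported in $\Omega_{0,R}$, the norm of $e^{it\HH}f$ in $L^2(\Omega_{0,R})$ is at least $\frac12\|f\|$ at these times. Therefore
\[
\int_\R\int_{|x|\le R}|e^{it\HH}f|^2\,dx\,dt\ge\frac{|m|R^2}{2a}\,\|f\|^2 .\qedhere
\]
\end{proof}

\appendix

\section{A magnetic Hardy inequality}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
In polar coordinates about $y$,
\[
\|M_yf\|^2-\|\omega\cdot\nabla_Af\|^2
=\int_{S^2}\int_0^\infty\partial_\rho\big(\rho|f|^2\big)\,d\rho\,d\omega=0 .
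\]
This gives the first inequality. For the second, $|\nabla|f||\le|\nabla_Af|$ and Cauchy--Schwarz along a ray yield
\[
|f(z+r\theta)|^2\le\frac1r\int_r^\infty|\nabla_Af(z+\ell\theta)|^2\,\ell^2\,d\ell .
\]
Integrating over $\Omega_{z,s}$ gives $\int_{\Omega_{z,s}}|f|^2\le\frac12s^2\|\nabla_Af\|^2$. Thus, by \eqref{eq:square} and \eqref{eq:field},
\[
\|\DD_Af\|^2\ge\|\nabla_Af\|^2-\int|B|\,|f|^2
\ge\Big(1-\frac\kappa2\Big)\|\nabla_Af\|^2\ge\frac49\|\nabla_Af\|^2 .\qedhere
\]
\end{proof}

\end{document}
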